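\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,a4,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ONE}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}

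\title{A short proof of the comparison principle and of large deviations for population processes with a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kraaij and Mah\'e established path-space large deviations for population processes whose jump rates vanish or are discontinuous at the boundary. They proved a comparison principle for the associated Hamilton-Jacobi equations and then applied the theory of Feng and Kurtz.

We give short, self-contained proofs of the comparison principle and of the large deviation principles. Each follows directly from one inequality for the Hamiltonian. The large deviation lower bound comes from optional stopping of a single exponential martingale, built from the squared distance to a slightly slowed copy of the target path. It needs no viscosity solutions, nonlinear semigroups, control theory or change of measure.
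\end{abstract}

\section{Introduction}

Births, deaths, infections and migration in a large population are commonly described by a Markov process $X_n$ that makes jumps of order $1/n$ at rates of order $n$. Rare events such as extinction or invasion are then governed by a large deviation principle on path space, with rate function
\begin{equation}\label{eq:rate}
I(\gamma)=\begin{cases}
I_0(\gamma(0))+\int_0^\infty \cL(\gamma(t),\dot\gamma(t))\dd t & \text{if $\gamma$ is absolutely continuous},\\
\infty & \text{otherwise}.
\end{cases}
\end{equation}

The lower bound is delicate at the boundary of the state space. There some rates vanish, and others, such as a harvesting rate, are switched off abruptly. Vanishing rates are handled in \cite{SW,PS,AAPR} by moving the target path away from the boundary; the rates in these works are Lipschitz. Discontinuous rates that are constant on each face are treated in \cite{DIS,AD,Ig}.

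Kraaij and Mah\'e \cite{KM} allow both effects, with state-dependent rates and with initial points on the boundary. They first prove a comparison principle for a pair of Hamilton-Jacobi equations. They then verify the hypotheses of the semigroup and control theory of Feng and Kurtz \cite[Theorem 8.27]{FK}, with the help of differential inclusions. The same route is followed in the recent paper \cite{FV}.

We show that the comparison principle and the large deviation principle are two separate, short consequences of one inequality, the estimate (C) of Definition \ref{def:C}. It compares the Hamiltonian at two nearby points $x,y$ for momenta $p=\alpha(x-y)$.
\begin{itemize}
\item For the comparison principle we double the variables, but perturb only the supersolution. The maximum is then estimated directly. The doubling lemma and the two auxiliary results of \cite[Section 4.2]{KM} are not needed.
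\item For the lower bound we let $x$ be the position of the target path and $y$ the position of the process. Then $p$ is the gradient of $\phi=-\frac\alpha2|y-x|^2$. If the target path is slowed slightly, (C) says that $\bE[e^{n\phi}]$ decays no faster than the cost of the path permits. For large $\alpha$, only trajectories close to the path contribute to this expectation. The path never has to be moved off the boundary.
\end{itemize}

We recover both comparison principles of Kraaij and Mah\'e \cite[Theorems 4.11 and 4.16]{KM}, under weaker assumptions, and the large deviation principles for all their models \cite[Theorems 3.1, 3.3, 3.8, 3.11 and 3.14]{KM}. One model needs a tail condition that is missing from their statement and cannot be dropped; see Remark \ref{rem:tails}. The conditional result \cite[Theorem 5.8]{KM}, which specializes the Feng-Kurtz theorem, is bypassed and not reproved. We quote only textbook facts, such as Varadhan's lemma and the maximal inequality for supermartingales.

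Several ingredients are known. Doubling of variables is classical \cite{CIL}, and containment functions, with the convexity argument that accompanies them, come from \cite{FK}. Estimate (C) is a quantitative form of the inequality checked in \cite{KM}, called the continuity estimate in \cite{KS}. Our verification of it uses the sign argument at the boundary from \cite{KM}. The upper bound is the usual exponential martingale argument, in the spirit of \cite{DEW}. Slowing down a path is a familiar regularization \cite[Chapter 6]{DE}. Tracking a path through the squared distance recalls the extremal shift of Krasovskii and Subbotin, which is applied to Markov chains in \cite{Av} on the scale of the law of large numbers. A different way to avoid a change of measure, by counting jumps, is given in \cite{AAPR}. To our knowledge, the proof of the lower bound in Section \ref{sec:lower} is new.

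Section \ref{sec:prelim} fixes notation and Section \ref{sec:models} presents the models. The comparison principle is proved in Section \ref{sec:HJ} and a general large deviation principle in Section \ref{sec:LDP}. Section \ref{sec:proofs} checks its hypotheses for the models.

\section{Preliminaries}\label{sec:prelim}

\subsection{State space and paths}

Throughout, $E\subseteq\bR^d$ is a product of intervals of positive length, each of which may be open, half-open or closed, and may be unbounded. Thus $E$ is convex and locally compact. Topological notions are relative to $E$, and $\|\cdot\|$ is the supremum norm.

The space $D_E(\bR^+)$ of c\`adl\`ag paths carries the Skorokhod topology. We use that it is metrizable and that locally uniform convergence implies convergence in it. In particular, every neighbourhood of a continuous path $\gamma$ contains a tube $\{\omega:\sup_{t\le T}|\omega(t)-\gamma(t)|<\rho\}$. All large deviation principles have speed $n$, and a rate function is \emph{good} if its sub-level sets are compact.

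\subsection{Hamiltonians, the Lagrangian and the continuity estimate}

\begin{definition}
A \emph{family of Hamiltonians} consists of finitely many closed sets $E_J\subseteq E$, among them $E_\emptyset=E$, and continuous functions $\cH_J:E_J\times\bR^d\to\bR$ that are convex in the second variable. We set
\[
\cH_\dagger(x,p)=\max_{J:\,x\in E_J}\cH_J(x,p),\qquad
\cH_\ddagger(x,p)=\min_{J:\,x\in E_J}\cH_J(x,p),
\]
\[
\cL(x,w)=\sup_{p\in\bR^d}\{p\cdot w-\cH_\dagger(x,p)\}.
\]
A \emph{containment function} is a non-negative $\Upsilon\in C^2(E)$ with compact sub-level sets such that $\cH_\dagger(x,\nabla\Upsilon(x))\le c_\Upsilon$ on $E$, for some constant $c_\Upsilon\geq0$.
\end{definition}

The function $\cH_\dagger$ is upper semi-continuous and $\cH_\ddagger$ is lower semi-continuous. Both are locally bounded and continuous in $p$. The generating sets of \cite{KM} are families in which the $E_J$ are the faces of $E$. They are also required to be continuously differentiable and to point inward, which we do not assume.

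\begin{definition}\label{def:C}
The family satisfies the \emph{continuity estimate} (C) if for every compact $K\subseteq E$ and every $\eps>0$ there is a $\delta>0$ with the following property. For all $x,y\in K$ with $|x-y|\le\delta$, all $\alpha>0$ and $p=\alpha(x-y)$,
\begin{equation}\label{eq:C}
\cH_\ddagger(y,p)\le 1/\eps\quad\Longrightarrow\quad \cH_\dagger(x,p)\le\cH_\ddagger(y,p)+\eps. \tag{C}
\end{equation}
\end{definition}

\section{Large deviations for the population models}\label{sec:models}

Let $X_n$ be a non-explosive Markov chain on $E_n=E\cap n^{-1}\bZ^d$ that jumps from $x$ to $x+k/n$ at rate $n\,r_n(x,k)$, for $k\in\bZ^d\setminus\{0\}$. In the models below, rates that are not mentioned are zero. An arrow means uniform convergence on $K\cap E_n$ for every compact $K\subseteq E$, to a continuous non-negative function.

\subsection{One-dimensional models}

In these three models the family consists of $\cH_\emptyset$ alone.

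\begin{description}
\item[(M1) Births, deaths and immigration.] Here $E=[0,\infty)$, $r_n(\cdot,1)\to a$ and $r_n(\cdot,-1)\to\mu$. The combined rate $a$ of birth and immigration is strictly positive and is $O(x\log x)$ at infinity. The death rate $\mu$ vanishes only at $0$ and is non-decreasing near $0$. We put
\[
\cH_\emptyset(x,p)=a(x)(e^p-1)+\mu(x)(e^{-p}-1).
\]

\item[(M2) Growing populations.] Here $E=(0,\infty)$ and $r_n(x,k)=x\,\nu_{k,n}(x)$ for $k\ge1$, where $\nu_{k,n}\to\nu_k$ for each $k$. We assume that $\sum_k\nu_k>0$ on $E$ and that, for some $\xi>0$,
\begin{equation}\label{eq:growth}
\sup_x\sum_k k\,\nu_k(x)<\infty,\qquad
\sup_x\sum_k x\,\nu_k(x)\frac{k^2}{(1+x)^2}e^{\xi k/(1+x)}<\infty.
\end{equation}
We also assume that, for all compact $K\subseteq E$ and all $R>0$,
\begin{equation}\label{eq:tails}
\limsup_{n}\sup_{x\in K\cap E_n}\sum_k\nu_{k,n}(x)e^{Rk}<\infty.
\end{equation}
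We put $\cH_\emptyset(x,p)=\sum_k x\,\nu_k(x)(e^{kp}-1)$.

\item[(M3) The SI epidemic.] Here $E=(0,1]$ and $r_n(\cdot,1)\to c$, where $c$ vanishes only at $1$ and is non-increasing near $1$. We put $\cH_\emptyset(x,p)=c(x)(e^p-1)$.
\end{description}

\subsection{Interacting species with immigration and harvesting}

\begin{description}
\item[(M4)] Here $E=[0,\infty)^d$ and $r_n$ is the sum of three contributions. Interactions produce jumps $k$ in a finite set $\cT$, with rates $r_{k,n}\to r_k$. Immigration produces the jumps $e_i$, with rates $a_{i,n}\to a_i>0$. Harvesting produces the jumps $-e_i$, with rates $\ONE_{\{x_i>0\}}b_{i,n}(x)$, where $b_{i,n}\to b_i>0$. The functions $a_i$, and the $r_k$ with $\sum_ik_i>0$, are $O(|x|\log|x|)$ at infinity. For $J\subseteq\{1,\dots,d\}$ we put $E_J=\{x\in E: x_i=0\text{ for } i\in J\}$ and
\begin{equation}\label{eq:HJmulti}
\cH_J(x,p)=\cH_0(x,p)+\sum_{i=1}^d a_i(x)(e^{p_i}-1)+\sum_{i\notin J}b_i(x)(e^{-p_i}-1),
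\end{equation}
where $\cH_0(x,p)=\sum_{k\in\cT}r_k(x)(e^{p\cdot k}-1)$.
\end{description}

\begin{theorem}\label{thm:models}
Consider any of the models (M1)--(M4). If $X_n(0)$ satisfies the large deviation principle on $E$ with good rate function $I_0$, then $X_n$ satisfies the large deviation principle on $D_E(\bR^+)$ with the good rate function \eqref{eq:rate}.
\end{theorem}

The four models correspond to Theorems 3.1, 3.3, 3.8 and 3.14 of \cite{KM}. Their Theorem 3.11, on birth-death processes with harvesting, is (M4) with $d=1$ and $\cT=\emptyset$, the births being included in $a_1$ and the deaths in $b_1$.

\begin{remark}\label{rem:tails}
Condition \eqref{eq:tails} is not listed in \cite[Theorem 3.3]{KM}. It holds in both examples given there, and some control of the tails is implicit in the convergence of generators used there. Without it the statement is false. For $n\geq2$, take $\nu_{1,n}=\ONE_{(0,n]}$, $\nu_{n,n}=n^{-1}\ONE_{(0,n]}$, all other rates zero, and $X_n(0)=1$. The limit is the Yule model, and the remaining hypotheses hold. But $X_n$ makes jumps of size $1$ at rate at least $1$ until it exceeds $n$. Such a jump therefore occurs before time $1$ with probability bounded away from zero, which is incompatible with \eqref{eq:rate}.
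\end{remark}

\section{Hamilton-Jacobi equations with a boundary}\label{sec:HJ}

\subsection{Viscosity solutions}

Fix a family of Hamiltonians, a number $\lambda>0$ and a function $h\in C_b(E)$. We use the notion of solution of \cite{KM}.

\begin{definition}
A bounded upper semi-continuous $u$ is a \emph{subsolution} if for each $f\in C_c^2(E)$ there are $x_j\in E$ with $(u-f)(x_j)\to\sup(u-f)$ and
\[
\limsup_j\,\big[u(x_j)-\lambda\cH_\dagger(x_j,\nabla f(x_j))-h(x_j)\big]\le0.
\]
A bounded lower semi-continuous $v$ is a \emph{supersolution} if for each $f\in C_c^2(E)$ there are $y_j\in E$ with $(v-f)(y_j)\to\inf(v-f)$ and
\[
\liminf_j\,\big[v(y_j)-\lambda\cH_\ddagger(y_j,\nabla f(y_j))-h(y_j)\big]\ge0.
\]
The \emph{comparison principle} holds if $u\le v$ for all such $u$ and $v$, for every $\lambda$ and $h$.
\end{definition}

These conditions imply the usual pointwise ones.

\begin{lemma}\label{lem:pointwise}
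Let $u$ be a subsolution, $v$ a supersolution and $\phi\in C^2(E)$. If $u-\phi$ is maximal at $x$, then $u(x)-h(x)\le\lambda\cH_\dagger(x,\nabla\phi(x))$. If $v-\phi$ is minimal at $y$, then $v(y)-h(y)\ge\lambda\cH_\ddagger(y,\nabla\phi(y))$.
\end{lemma}

\begin{proof}
Put $m=\|u\|+1$. After adding $|\cdot-x|^2$ and a constant to $\phi$, we have $u-\phi\le m-|\cdot-x|^2$, with equality at $x$. Let $f=\chi\phi$, where $\chi\in C^2_c(E)$ takes values in $[0,1]$ and equals $1$ near $x$. Then
\[
u-f=\chi(u-\phi)+(1-\chi)u\le m-\min\{1,|\cdot-x|^2\},
\]
with equality at $x$. Hence $x_j\to x$ and $u(x_j)\to u(x)$, and the first claim follows from the upper semi-continuity of $\cH_\dagger$. The second claim is symmetric.
\end{proof}

\subsection{From the continuity estimate to the comparison principle}

\begin{theorem}\label{thm:comparison}
If the family has a containment function and satisfies (C), then the comparison principle holds.
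\end{theorem}

\begin{proof}
Fix $z\in E$ and $\eps\in(0,1)$ with $1/\eps\ge\|v-h\|/\lambda+c_\Upsilon$. For $\alpha>0$ let
\[
\Phi(x,y)=u(x)-(1-\eps)v(y)-\eps\Upsilon(y)-\tfrac\alpha2|x-y|^2.
\]
On the set $\{\Phi\ge\Phi(z,z)\}$, both $\Upsilon(y)$ and $\alpha|x-y|^2$ are bounded independently of $\alpha$. So there is one compact $K\subseteq E$ such that, for all large $\alpha$, $\Phi$ attains its maximum at some $(x,y)\in K^2$, and $|x-y|\to0$ as $\alpha\to\infty$.

Put $p=\alpha(x-y)$ and define $q$ by $p=(1-\eps)q+\eps\nabla\Upsilon(y)$. Lemma \ref{lem:pointwise}, applied in each variable, gives
\[
u(x)-h(x)\le\lambda\cH_\dagger(x,p),\qquad \lambda\cH_\ddagger(y,q)\le v(y)-h(y).
\]
By convexity of an $\cH_J$ that attains the minimum in $\cH_\ddagger(y,q)$,
\[
\cH_\ddagger(y,p)\le(1-\eps)\frac{v(y)-h(y)}{\lambda}+\eps c_\Upsilon\le\frac1\eps .
\]
For large $\alpha$, (C) therefore yields $u(x)-h(x)\le(1-\eps)(v(y)-h(y))+\lambda\eps(c_\Upsilon+1)$. Consequently
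\[
\Phi(z,z)\le u(x)-(1-\eps)v(y)\le h(x)-h(y)+\eps\big(\|h\|+\lambda c_\Upsilon+\lambda\big).
\]
Let $\alpha\to\infty$, using that $h$ is uniformly continuous on $K$, and then let $\eps\to0$. We obtain $u(z)\le v(z)$.
\end{proof}

The next lemma reduces (C) to a sign condition at the boundary and a condition at infinite momentum.

\begin{lemma}\label{lem:criterion}
Estimate (C) holds if the following two conditions do.
\begin{enumerate}[(i)]
\item If $x,y\in E$, $\alpha>0$ and $p=\alpha(x-y)$, then $\cH_\dagger(x,p)=\cH_\emptyset(x,p)$ and $\cH_\ddagger(y,p)=\cH_\emptyset(y,p)$.
\item If $x_j,y_j\to z\in E$, $\alpha_j\to\infty$, $p_j=\alpha_j(x_j-y_j)$, $|p_j|\to\infty$ and $\sup_j\cH_\emptyset(y_j,p_j)<\infty$, then
\begin{equation}\label{eq:liminf}
\liminf_j\,\big[\cH_\emptyset(x_j,p_j)-\cH_\emptyset(y_j,p_j)\big]\le0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (C) fails for $K$ and $\eps$. By (i) there are $x_j,y_j\to z\in K$ and $p_j=\alpha_j(x_j-y_j)$ with $\cH_\emptyset(y_j,p_j)\le1/\eps$ and $\cH_\emptyset(x_j,p_j)>\cH_\emptyset(y_j,p_j)+\eps$. Since $\cH_\emptyset$ is continuous, $|p_j|\to\infty$, and hence $\alpha_j\to\infty$. This contradicts (ii).
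\end{proof}

\subsection{One-dimensional systems}

Let $E$ be an interval with end points $\partial_-<\partial_+$. The family consists of $\cH_\emptyset$ and, for each end point $\partial_s$ that lies in $E$, a Hamiltonian $\cH_s$ on $\{\partial_s\}$. A family without boundary Hamiltonians corresponds to $\cH_s=\cH_\emptyset$.

\begin{condition}\label{cond:1d}
\leavevmode
\begin{enumerate}[(a)]
\item If $\partial_s\in E$, then $\cH_s(\partial_s,p)\le\cH_\emptyset(\partial_s,p)$ for $sp\ge0$, and $\cH_s(\partial_s,p)\ge\cH_\emptyset(\partial_s,p)$ for $sp\le0$.
\item For each $z\in E$ and each $p_\infty\in\{-\infty,+\infty\}$, one of the following holds:
\begin{enumerate}[(1)]
\item $\cH_\emptyset(x,p)\to\infty$ as $(x,p)\to(z,p_\infty)$;
\item $\cH_\emptyset(x,p)$ has a finite limit as $(x,p)\to(z,p_\infty)$;
\item \eqref{eq:liminf} holds for all sequences $x_j,y_j\to z$ and $\alpha_j\to\infty$ with $p_j=\alpha_j(x_j-y_j)\to p_\infty$.
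\end{enumerate}
\end{enumerate}
\end{condition}

Conditions 4.7 and 4.8 of \cite{KM} imply Condition \ref{cond:1d}. They consist of (a), a locally uniform version of (1) or (2) in the interior, and such a version or (3) at the end points. The next theorem therefore contains \cite[Theorem 4.11]{KM}.

\begin{theorem}\label{thm:1d}
Condition \ref{cond:1d} implies (C). If there is also a containment function, then the comparison principle holds.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:criterion} and Theorem \ref{thm:comparison}. Let $p=\alpha(x-y)$. If $x=\partial_s$ then $sp\ge0$, and if $y=\partial_s$ then $sp\le0$. So (a) gives (i). For (ii), pass to a subsequence with $p_j\to p_\infty$. Alternative (1) is excluded by the bound on $\cH_\emptyset(y_j,p_j)$, and each of (2) and (3) gives \eqref{eq:liminf}.
\end{proof}

\subsection{Multi-dimensional systems}

Let $E=[0,\infty)^d$ and let $\cH_J$ be given by \eqref{eq:HJmulti}. Now $\cH_0$ is any continuous function that is convex in $p$, and $a_i,b_i$ are continuous and non-negative.

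\begin{theorem}\label{thm:multi}
Suppose that at each $z\in E$, either all $a_i(z)$ and $b_i(z)$ are strictly positive, or $\cH_\emptyset(x,p)\to\infty$ as $x\to z$ and $|p|\to\infty$. Then (C) holds. If there is also a containment function, then the comparison principle holds.
\end{theorem}

This contains \cite[Theorem 4.16]{KM}. There the $a_i,b_i$ are strictly positive everywhere, or they are strictly positive near the boundary and the Hamiltonian grows at least linearly in the interior. (The growth constant in \cite[Condition 4.14(b)]{KM} has to be read as strictly positive, as the proof there requires.)

\begin{proof}
We have $\cH_\emptyset-\cH_J=\sum_{i\in J}b_i(e^{-p_i}-1)$ on $E_J$. Let $p=\alpha(x-y)$ and $i\in J$. Then $p_i\le0$ if $x\in E_J$, and $p_i\ge0$ if $y\in E_J$. This gives (i) of Lemma \ref{lem:criterion}. By convexity,
\[
\cH_0(x,p)\ge(1+|p|)\cH_0(x,0)-|p|\cH_0(x,-p/|p|)\ge-C(1+|p|)
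\]
for $p\ne0$ and $x$ near $z$. Hence the first alternative in the theorem implies the second. So no sequence meets the hypotheses of (ii), and (ii) holds.
\end{proof}

\section{From the continuity estimate to large deviations}\label{sec:LDP}

Let $X_n$ be a chain with arbitrary rates $r_n$, as at the start of Section \ref{sec:models}. Write $\PR_x$ for its law when started at $x$, and put
\[
\cH^{(n)}(x,p)=\sum_k r_n(x,k)(e^{p\cdot k}-1).
\]

\begin{assumption}\label{ass}
There is a family of Hamiltonians such that, for every compact $K\subseteq E$ and every $R>0$:
\begin{enumerate}[(a)]
\item $\limsup_n\sup_{x\in K\cap E_n}\sum_k r_n(x,k)e^{R|k|}<\infty$;
\item $\cH_\ddagger(x,p)-o(1)\le\cH^{(n)}(x,p)\le\cH_\dagger(x,p)+o(1)$ as $n\to\infty$, uniformly in $x\in K\cap E_n$ and $|p|\le R$;
\item $\cH_J(\cdot,0)=0$ for all $J$, and $\cH_\ddagger$ is bounded below on $K\times\bR^d$.
\end{enumerate}
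\end{assumption}

By (c) we have $\cL\ge0$.

\begin{theorem}\label{thm:LDP}
Suppose that Assumption \ref{ass} holds, and that the family has a containment function and satisfies (C). If $X_n(0)$ satisfies the large deviation principle on $E$ with good rate function $I_0$, then $X_n$ satisfies the large deviation principle on $D_E(\bR^+)$ with the good rate function \eqref{eq:rate}.
\end{theorem}

The theorem is the combination of Propositions \ref{prop:lower} and \ref{prop:upper}, in which its hypotheses are in force.

\subsection{An exponential martingale}

Fix $T>0$ and a compact $K\subseteq E$, and let $\tau_K$ be the exit time of $X_n$ from $K$. Let $\phi(t,x)$ be measurable in $t$ and $C^1$ in $x$. Suppose there is an $R$ such that, for all $t\le T$, $x\in K$ and $y\in E$,
\begin{equation}\label{eq:phi}
\begin{gathered}
|\nabla\phi(t,x)|\le R,\qquad \phi(t,y)-\phi(t,x)\le R|y-x|,\\
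|\phi(t,y)-\phi(t,x)-\nabla\phi(t,x)\cdot(y-x)|\le R|y-x|^2.
\end{gathered}
\end{equation}
Define
\begin{align*}
H_n\phi(t,x)&=\sum_k r_n(x,k)\big(e^{n[\phi(t,x+k/n)-\phi(t,x)]}-1\big),\\
N_t&=\sum_{0<s\le t}\big[\phi(s,X_n(s))-\phi(s,X_n(s-))\big],\\
Z_t&=\exp\Big(nN_t-n\int_0^tH_n\phi(s,X_n(s))\dd s\Big).
\end{align*}
For large $n$, the process $Z$ stopped at $T\wedge\tau_K$ is a positive local martingale with $Z_0=1$. Indeed, $Z$ is multiplied by $e^{n\Delta N_t}$ at a jump, and its drift between jumps is exactly the compensator of these jumps.

By \eqref{eq:phi}, the $k$-th terms of $H_n\phi(t,x)$ and $\cH^{(n)}(x,\nabla\phi(t,x))$ differ by at most $r_n(x,k)R|k|^2e^{R|k|}/n$. Assumption \ref{ass}(a) and (b) thus give
\begin{equation}\label{eq:Hn}
\cH_\ddagger(x,\nabla\phi(t,x))-o(1)\le H_n\phi(t,x)\le\cH_\dagger(x,\nabla\phi(t,x))+o(1),
\end{equation}
uniformly in $t\le T$ and $x\in K\cap E_n$.

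\subsection{The lower bound}\label{sec:lower}

Fenchel's inequality bounds $p\cdot w$ by $\cL(x,w)+\cH_\dagger(x,p)$. The next lemma moves the Hamiltonian to a nearby point $y$. The price is a factor $1+\eps\ell$, which a time change will absorb.

\begin{lemma}\label{lem:fenchel}
Let $K,\eps,\delta,x,y,p$ be as in Definition \ref{def:C}, and let $C\ge0$ satisfy $\cH_\ddagger\ge-C$ on $K\times\bR^d$. If $w\in\bR^d$ and $\ell:=\cL(x,w)+\eps$ is finite, then
\[
p\cdot w\le(1+\eps\ell)\,\cH_\ddagger(y,p)+(1+\eps C)\,\ell.
\]
\end{lemma}

\begin{proof}
Put $H=\cH_\ddagger(y,p)$ and $\kappa=\max\{1,\eps H\}$. Each $\cH_J(y,\cdot)$ is convex and vanishes at $0$, so $\cH_\ddagger(y,p/\kappa)\le H/\kappa\le1/\eps$. Applying (C) with $\alpha/\kappa$ in place of $\alpha$ gives $\cH_\dagger(x,p/\kappa)\le H/\kappa+\eps$. Fenchel's inequality at the momentum $p/\kappa$ then gives $p\cdot w\le H+\kappa\ell$. Finally, $\kappa\le1+\eps(H+C)$.
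\end{proof}

\begin{proposition}\label{prop:lower}
If $I(\gamma)<\infty$ and $T,\rho>0$, then
\[
\liminf_n\frac1n\log\PR\Big[\sup_{t\le T}|X_n(t)-\gamma(t)|<\rho\Big]\ge-I(\gamma).
\]
\end{proposition}

\begin{proof}
Decreasing $\rho$ if necessary, we may assume that the set $K$ of points of $E$ within distance $\rho$ of $\gamma([0,T])$ is compact. Choose $C$ as in Lemma \ref{lem:fenchel}. Fix a small $\eps>0$ and take $\delta\le\rho/2$ from (C). Put
\[
\ell(s)=\cL(\gamma(s),\dot\gamma(s))+\eps,\qquad\Lambda=\int_0^T\ell(s)\dd s.
\]

\emph{Step 1: slowing the path.} Let $\sigma$ be the inverse of the absolutely continuous map $s\mapsto\int_0^s(1+\eps\ell)$, and let $\eta=\gamma\circ\sigma$. The function $\sigma$ is increasing and Lipschitz, and $0\le t-\sigma(t)\le\eps\Lambda$ on $[0,T]$. So $\eta$ is absolutely continuous, and $\sup_{t\le T}|\eta(t)-\gamma(t)|<\rho/2$ if $\eps$ is small enough. Almost everywhere,
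\[
\dot\sigma=\frac1{1+\eps\ell(\sigma)},\qquad\dot\eta=\dot\sigma\,\dot\gamma(\sigma).
\]
Apply Lemma \ref{lem:fenchel} with $x=\eta(t)$ and $w=\dot\gamma(\sigma(t))$, and multiply by $\dot\sigma(t)$. For almost every $t\le T$, all $y\in E$ with $|y-\eta(t)|\le\delta$, all $\alpha>0$ and $p=\alpha(\eta(t)-y)$, we find
\begin{equation}\label{eq:key}
p\cdot\dot\eta(t)-\cH_\ddagger(y,p)\le(1+\eps C)\,\ell(\sigma(t))\,\dot\sigma(t).
\end{equation}
The right-hand side is non-negative, and its integral over $[0,T]$ is at most $(1+\eps C)\Lambda$.

\emph{Step 2: optional stopping.} Put $B=(1+\eps C)\Lambda+\eps T$, choose $\alpha$ with $\alpha\delta^2/2=B+2\eps$, and let
\[
\phi(t,y)=-\tfrac\alpha2|y-\eta(t)|^2 .
\]
This function is concave and quadratic in $y$, so it satisfies \eqref{eq:phi}. With $p$ as in \eqref{eq:key}, we have $\nabla\phi=p$ and $\partial_t\phi=-p\cdot\dot\eta$.

Start $X_n$ at a point $x$ of the open set $U=\{x\in E:\phi(0,x)>-\eps\}$, which contains $\gamma(0)$. Let $\tau\le\tau_K$ be the first time at which $|X_n(t)-\eta(t)|\ge\delta$. Since $X_n$ is piecewise constant, for $t\le T\wedge\tau$ we have
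\[
\frac1n\log Z_t=\phi(t,X_n(t))-\phi(0,x)-\int_0^t(\partial_s\phi+H_n\phi)(s,X_n(s))\dd s .
\]
By \eqref{eq:Hn} and \eqref{eq:key}, for all large $n$ and uniformly in $x$,
\[
\frac1n\log Z_t\le\phi(t,X_n(t))+B+\eps .
\]
As $\phi\le0$, the stopped local martingale is bounded, so $Z_{T\wedge\tau}$ has mean one. On $\{\tau\le T\}$ we have $\phi(\tau,X_n(\tau))\le-B-2\eps$. Therefore
\[
1\le e^{n(B+\eps)}\,\PR_x[\tau>T]+e^{-n\eps}.
\]
On $\{\tau>T\}$ the process stays in the tube of the proposition. By the Markov property and the lower bound for $\PR[X_n(0)\in U]$, the $\liminf$ in the proposition is at least $-I_0(\gamma(0))-B-\eps$. As $\eps\to0$, $B$ tends to $\int_0^T\cL(\gamma,\dot\gamma)\dd t$, which completes the proof.
\end{proof}

\subsection{The upper bound}

This part does not use (C). By \eqref{eq:Hn} and the maximal inequality for the positive supermartingale $Z$,
\begin{equation}\label{eq:max}
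\PR_x\Big[N_t-\int_0^t\cH_\dagger\big(X_n(s),\nabla\phi(s,X_n(s))\big)\dd s\ge A\text{ for some }t\le T\wedge\tau_K\Big]\le e^{-nA+o(n)},
\end{equation}
uniformly in $x\in K\cap E_n$ and $A\in\bR$.

\begin{proposition}\label{prop:upper}
The rate function $I$ is good, and $\limsup_n\frac1n\log\PR[X_n\in F]\le-\inf_FI$ for every closed $F\subseteq D_E(\bR^+)$.
\end{proposition}

\begin{proof}
Let $\cP=\{p^1,p^2,\dots\}$ be the set of step functions $p=\sum_l q_l\ONE_{(s_l,t_l]}$ with finitely many steps, $q_l\in\bQ^d$ and rational $0\le s_l<t_l$. For $p\in\cP$ and a path $\omega$, put
\[
S_p(\omega,t)=\sum_l q_l\cdot\big(\omega(t_l\wedge t)-\omega(s_l\wedge t)\big)-\int_0^t\cH_\dagger(\omega(s),p(s))\dd s .
\]
Choose bounded continuous functions $0\le I_0^m\uparrow I_0$. Fix $A\ge0$, and choose $A'>0$ with $I_0>A$ on $\{\Upsilon\ge A'\}$. Put $K_T=\{\Upsilon\le A+A'+c_\Upsilon T\}$. Let $G_m$ be the set of paths $\omega$ such that
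\begin{align}
&\omega([0,T])\subseteq K_T&&\text{for } T=1,\dots,m,\label{eq:G1}\\
&I_0^m(\omega(0))+S_{p^j}(\omega,t)\le A&&\text{for } j\le m\text{ and }t\le m.\label{eq:G2}
\end{align}

\emph{Step 1: $\PR[X_n\notin G_m]\le e^{-nA+o(n)}$ for each $m$.} The event $\Upsilon(X_n(0))\ge A'$ satisfies this bound. For the other starting points, apply \eqref{eq:max} with $K=K_T$ and $\phi=\theta\circ\Upsilon$. Here $\theta$ is smooth, non-decreasing, equal to the identity up to $A+A'+c_\Upsilon T$, and eventually constant. Then $\phi$ has bounded first and second derivatives, so \eqref{eq:phi} holds. If $X_n$ leaves $K_T$ by time $T$, the expression in \eqref{eq:max} is at least $A$ at the exit time. This takes care of \eqref{eq:G1}.

Next apply \eqref{eq:max} with $K=K_m$, $T=m$, $\phi(t,x)=p^j(t)\cdot x$ and level $A-I_0^m(x)$. The probability that \eqref{eq:G1} holds and \eqref{eq:G2} fails is then at most $e^{-nA+o(n)}\,\bE[e^{nI_0^m(X_n(0))}]$. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, $\frac1n\log$ of this expectation tends to $\sup(I_0^m-I_0)\le0$.

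\emph{Step 2: if $\omega^m\in G_m$ for all $m$, then a subsequence converges locally uniformly to a path $\gamma$ with $I(\gamma)\le A$.} Fix integers $T,R\ge1$, and let $C_R\geq1$ bound $\cH_\dagger$ on $K_T\times\{|p|\le R\}$. For rational $s<T$, take $p=\pm Re_i\ONE_{(s,T]}$ in \eqref{eq:G2}. For large $m$ this gives
\[
R\,|\omega^m_i(t)-\omega^m_i(s)|\le A+C_R(t-s),\qquad s\le t\le T.
\]
Let $s$ run through a finite grid of mesh at most $1/C_R$. For large $m$, the oscillation of $\omega^m_i$ over any subinterval of $[0,T]$ of length $1/C_R$ is then at most $2(A+2)/R$. Since $R$ is arbitrary, the Arzel\`a-Ascoli argument and \eqref{eq:G1} yield a subsequence that converges locally uniformly to a continuous $E$-valued path $\gamma$.

We pass to the limit in \eqref{eq:G2}, using the monotonicity of $I_0^m$, the upper semi-continuity of $\cH_\dagger$ and Fatou's lemma:
\begin{equation}\label{eq:limit}
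I_0(\gamma(0))+S_p(\gamma,T)\le A\qquad\text{for all }p\in\cP\text{ and all integers }T\geq1.
\end{equation}
Taking $p=\pm Re_i$ on each of finitely many disjoint rational intervals $(s_l,t_l]\subseteq[0,T]$, we get
\[
R\sum_l|\gamma_i(t_l)-\gamma_i(s_l)|\le A+C_R\sum_l(t_l-s_l).
\]
As $R$ is arbitrary and $\gamma$ is continuous, $\gamma$ is absolutely continuous. Thus
\[
S_p(\gamma,T)=\int_0^T\big[p\cdot\dot\gamma-\cH_\dagger(\gamma,p)\big]\dd t,
\]
and \eqref{eq:limit} extends to all bounded measurable $p$ by dominated convergence. Enumerate $\bQ^d$ starting with $0$, and let $p(t)$ maximize the integrand over the first $M$ points. Monotone convergence, as $M\to\infty$ and then $T\to\infty$, gives $I(\gamma)\le A$.

\emph{Step 3.} If $F$ is closed and $A<\inf_FI$, then $F\cap G_m=\emptyset$ for some $m$ by Step 2. Step 1 now gives the upper bound.

If $I(\gamma)\le A$, then Fenchel's inequality with $p=\nabla\Upsilon(\gamma(t))$ gives \eqref{eq:G1}, and with $p=p^j(t)$ it gives \eqref{eq:G2}. So $\{I\le A\}\subseteq G_m$ for all $m$, and this set is compact by Step 2.
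\end{proof}

\section{Proofs for the models}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:models}]
We check the three hypotheses of Theorem \ref{thm:LDP}.

\emph{Assumption \ref{ass}.} In (M1), (M3) and (M4) there are finitely many jump types, so (a) is clear. Moreover $\cH^{(n)}(x,p)-\cH_{J(x)}(x,p)\to0$ locally uniformly, where $J(x)=\{i:x_i=0\}$ in (M4) and $J(x)=\emptyset$ otherwise. This gives (b). In (M2), part (a) is \eqref{eq:tails}, and by Fatou's lemma the same bound holds for the $\nu_k$. The tails of the series for $\cH^{(n)}$ and $\cH_\emptyset$ are therefore uniformly small on $K\times[-R,R]$, for large $n$. So $\cH_\emptyset$ is continuous and (b) holds. In all four models (c) follows from $e^{p\cdot k}-1\ge-1$.

\emph{Containment.} In (M1) and (M4), take $\Upsilon=\log\log\zeta$ with $\zeta=e+\sum_ix_i$. Every coordinate of $\nabla\Upsilon$ equals $1/(\zeta\log\zeta)$. Jumps with $\sum_ik_i\le0$ contribute non-positive terms to $\cH_J(x,\nabla\Upsilon(x))$. The other jumps have rates $O(\zeta\log\zeta)$ and contribute bounded terms.

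In (M3), take $\Upsilon(x)=-\log x$, so that $\cH_\emptyset(x,\Upsilon'(x))\le0$.

In (M2), take $\Upsilon(x)=\xi\log\big((1+x)^2/x\big)$, so that $\Upsilon'(x)\le\xi/(1+x)$. Since $\cH_\emptyset$ increases in $p$ and $e^y-1\le y+y^2e^y$ for $y\ge0$, the bounds \eqref{eq:growth} show that $\cH_\emptyset(x,\Upsilon'(x))$ is bounded above.

\emph{The continuity estimate.} For (M4) it is given by Theorem \ref{thm:multi}. For the other models we use Theorem \ref{thm:1d}, and only Condition \ref{cond:1d}(b) needs checking.

In (M1), alternative (1) holds except for $z=0$ and $p_\infty=-\infty$. In that case $x_j<y_j$, and so $\mu(x_j)\le\mu(y_j)$, for large $j$. The difference in \eqref{eq:liminf} is then at most $|a(x_j)-a(y_j)|$, which gives (3).

In (M2), alternative (1) holds for $p_\infty=+\infty$, because some $\nu_k(z)$ is positive. Alternative (2) holds for $p_\infty=-\infty$, with limit $-z\sum_k\nu_k(z)$.

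In (M3), alternative (2) holds for $p_\infty=-\infty$, and (1) holds for $p_\infty=+\infty$ and $z<1$. In the remaining case $x_j>y_j$, and so $c(x_j)\le c(y_j)$, for large $j$. This gives (3).
\end{proof}

\end{document}
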